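\documentclass{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb,enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\adj}{\operatorname{adj}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Products of Closed-Loop Matrices under Memoryless Output Feedback}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the products $(A+BK_{T-1}C)\cdots(A+BK_0C)$, where $(A,B,C)$ is an
arbitrary real linear plant of order $n$ and the gains $K_t$ are free. We show
that if some such product is zero, then one of length at most $2n^2$ is zero.
The order $n^2$ is optimal. We also determine exactly which plants admit
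arbitrary pole assignment by periodic memoryless output feedback, and we show
that a period of at most $13n^2$ then suffices. The plant may have any number
of inputs and outputs and is not assumed to be generic.
\end{abstract}

\maketitle

\section{Introduction and Formulation of Results}

The simplest controller for a linear system multiplies the measured output by
a gain and feeds it back. A constant gain often has too few parameters to
stabilize the system. A gain that varies in time has as many parameters as one
likes, but they enter the dynamics through a long product of noncommuting
matrices.

\subsection{Memoryless Output Feedback}

A \emph{plant} of order $n\geq1$ is a triple $\Sigma=(A,B,C)$ of real matrices
of sizes $n\times n$, $n\times m$ and $p\times n$. It describes the system
\begin{equation*}
 x_{t+1}=Ax_t+Bu_t,\qquad y_t=Cx_t .
\end{equation*}
It is \emph{minimal} if it is controllable and observable, and \emph{scalar}
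if $m=p=1$. Put $A_K=A+BKC$. Under the feedback $u_t=K_ty_t$ we have
$x_T=\Phi x_0$, where
\begin{equation*}
 \Phi=\Phi(K_0,\ldots,K_{T-1})=A_{K_{T-1}}\cdots A_{K_1}A_{K_0}.
\end{equation*}

\begin{definition}
The plant is \emph{nullifiable in $T$ steps} if $\Phi=0$ for some real gains
$K_0,\ldots,K_{T-1}$. It is \emph{pole assignable with period $T$} if every
monic real polynomial of degree $n$ is the characteristic polynomial of $\Phi$
for some real gains. When we omit $T$, we mean that the property holds for
some $T$.
\end{definition}

For $T=1$, pole assignment requires $mp\geq n$, and Wang \cite{wang} proved
that $mp>n$ is enough for a generic plant. Aeyels and Willems showed that
periodic gains overcome this restriction. They treated plants of order two in
\cite{aw1}, and in \cite{aw2} they assigned poles with period $n+1$ for scalar
plants that satisfy certain nondegeneracy conditions. Brockett \cite{brockett}
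posed the general question of what time-varying memoryless feedback can
achieve, in the form of a stabilization problem in continuous time.

Artstein and Weiss \cite{artstein} proved that a minimal scalar plant is
nullifiable if and only if $C\adj(A)B\neq0$. They gave an algorithm together
with an estimate of the number of steps, and Weiss \cite{weiss} extended the
method to time-varying plants, with a bound of order $n^4$. To our knowledge,
two questions have remained open. What is the true order of the nullification
time? And which plants are pole assignable, once the nondegeneracy conditions
are dropped?

\subsection{Main Results}

In this paper we answer both questions.

\begin{theorem}\label{thm:null}
A minimal plant of order $n$ is nullifiable if and only if $\det A_K$ is a
nonconstant function of $K$. In that case it is nullifiable in $2n^2$ steps.
For every $n\geq2$ there is a nullifiable minimal scalar plant of order $n$
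that is not nullifiable in $(n-1)^2$ steps.
\end{theorem}

The \emph{index} of a minimal plant is
\begin{equation*}
 k=\gcd\{j\geq1: CA^{j-1}B\neq0\}.
\end{equation*}
Equivalently, $k$ is the largest integer such that the transfer function
$G(z)=C(z-A)^{-1}B$ is a function of $z^k$. We will see that $k$ divides $n$.

\begin{theorem}\label{thm:pole}
A plant of order $n$ is pole assignable if and only if the following three
conditions hold:
\begin{enumerate}[(i)]
\item it is minimal;
\item $\det A_K$ is a nonconstant function of $K$;
\item its index $k$ equals $1$, or $n/k$ is even.
\end{enumerate}
In that case it is pole assignable with a period $T\leq13n^2$.
\end{theorem}

\begin{remark}
For scalar plants, the criterion in Theorem \ref{thm:null} is that of
\cite{artstein}. The new assertions are the quadratic bound and its optimality
up to a constant factor. We do not claim that the order of the bound in
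Theorem \ref{thm:pole} is optimal. A count of parameters gives only
$T\geq n/(mp)$.
\end{remark}

\begin{remark}
The bound $2n^2$ holds for every nullifiable plant, minimal or not. Let
$\mathcal X_2$ be the reachable subspace and let $\mathcal X_1$ be its
unobservable part. Both are invariant under every $A_K$. On $\mathcal X_1$ and
on $\R^n/\mathcal X_2$ the matrix $A_K$ acts as $A$, so these two actions must
be nilpotent. On $\mathcal X_2/\mathcal X_1$ we obtain a minimal plant, of
order $n_0$ say. Annihilating $\R^n/\mathcal X_2$,
$\mathcal X_2/\mathcal X_1$ and $\mathcal X_1$ in this order takes at most
$2n_0^2+n-n_0\leq2n^2$ steps.
\end{remark}

\section{Notation and Setup}\label{section:setup}

A property is \emph{generic} if it holds on a nonempty Zariski open set. Such
a set in the complexification of a real vector space always contains real
points. Replacing $A$ by $A_{K}$ for a fixed $K$ does not change the family of
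closed-loop matrices, and it preserves minimality. It also preserves the
index, because it replaces $G$ by $G(I-KG)^{-1}$.

We first reduce to one input and one output. The argument is standard; compare
\cite{davison}.

\begin{lemma}\label{lemma:reduction}
Let $\Sigma$ be minimal. Then $A_K$ is invertible for generic $K$. If
$\det A_K$ is nonconstant, there are a gain $K$, a column $g$ and a row $h$
such that $(A_K,Bg,hC)$ is a minimal scalar plant with nonconstant determinant
and with the same index as $\Sigma$.
\end{lemma}

\begin{proof}
Fix $\lambda\in\C$. By controllability, the space
$\mathcal N_\lambda=\{(x,u):(A-\lambda)x+Bu=0\}$ has dimension $m$. Suppose
that $E\subset\ker(A_K-\lambda)$ has dimension $e$. By observability, $C$ is
injective on $E$. The subspace $\{(x,KCx):x\in E\}$ of $\mathcal N_\lambda$
depends on $e(m-e)$ parameters, and prescribing it imposes $em$ independent
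linear conditions on $K$. Hence the gains with
$\dim\ker(A_K-\lambda)\geq e$ have codimension at least $e^2$. Take $e=1$ with
$\lambda=0$, and then $e=2$ with $\lambda$ varying. We find that for generic
$K$ the matrix $A_K$ is invertible and all its eigenspaces are
one-dimensional.

Fix such a real $K$. By the eigenvector test for controllability and
observability, $(A_K,Bg,hC)$ is minimal for generic $g$ and $h$. Since
\begin{equation*}
 \det A_{K+K'}=\det A_K\,\det(I+K'CA_K^{-1}B),
\end{equation*}
the determinant is nonconstant exactly when $CA_K^{-1}B\neq0$. This condition
passes to $hCA_K^{-1}Bg$ for generic $g$ and $h$. So does the value of the
index, which is the greatest common divisor of finitely many of the integers
in its definition.
\end{proof}

We write a scalar plant as $(A,b,c)$ and put $h_j=cA^{j-1}b$. If the plant is
minimal, then $G=\beta/\alpha$, where $\alpha$ is the characteristic
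polynomial of $A$, $\deg\beta<n$, and $\alpha,\beta$ are coprime. In
controller form the state is $x_t=(v_t,\ldots,v_{t+n-1})$, and the closed loop
is the recurrence
\begin{equation}\label{recurrence}
 \bigl(\alpha(\sigma)v\bigr)_t=K_t\bigl(\beta(\sigma)v\bigr)_t,
 \qquad (\sigma v)_t=v_{t+1}.
\end{equation}
In particular $\det A_K=\pm(\alpha(0)-K\beta(0))$. We call a scalar plant
\emph{primitive} if it is minimal, has index $1$, and satisfies
$\beta(0)\neq0$. Both theorems follow from the next two lemmas, which are
proved in Sections \ref{section:null} and \ref{section:pole}.

\begin{lemma}[Nullification of primitive plants]\label{lemma:null}
A primitive plant of order $n$ is nullifiable in $2n^2$ steps.
\end{lemma}

\begin{lemma}[Pole assignment for primitive plants]\label{lemma:pole}
A primitive plant of order $n$ is pole assignable with every period
$T\geq6n^2+5n+2$.
\end{lemma}

\section{Proof of Theorems \ref{thm:null} and \ref{thm:pole}}

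Consider a minimal scalar plant of index $k$ with $\beta(0)\neq0$. Writing $G$
in lowest terms as a function of $z^k$, we get $\alpha(z)=\alpha_0(z^k)$ and
$\beta(z)=\beta_0(z^k)$. The recurrence \eqref{recurrence} splits according to
the residue of $t$ modulo $k$. Therefore a product of length $kT_0$ is a
direct sum of $k$ products of length $T_0$ for the primitive plant
$\beta_0/\alpha_0$ of order $n/k$. The gains in the $k$ summands can be chosen
independently.

\begin{proof}[Proof of Theorem \ref{thm:null}]
If $\det A_K$ is constant, it is nonzero by Lemma \ref{lemma:reduction}, and
no product vanishes. If it is nonconstant, Lemma \ref{lemma:reduction} allows
us to assume that the plant is scalar. By the splitting above and Lemma
\ref{lemma:null}, it is nullifiable in $k\cdot2(n/k)^2\leq2n^2$ steps.

For the lower bound take $\alpha=z^n-z$ and $\beta=1$, so that
\begin{equation*}
 v_{t+n}=v_{t+1}+K_tv_t .
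\end{equation*}
This plant is minimal and has nonconstant determinant. If $x_{n-1}=0$, then
$v_{t+1}=-K_tv_t$ for $0\leq t\leq n-2$, so $x_0$ is determined by $v_0$. Thus
every product of $n-1$ closed-loop matrices has a kernel of dimension at most
one. A product of $(n-1)^2$ of them has a kernel of dimension at most $n-1$,
and is not zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pole}]
If $\mu$ is an uncontrollable or unobservable eigenvalue of $A$, then $\mu^T$
is an eigenvalue of every product of length $T$. If $\det A_K$ is constant, so
is $\det\Phi$. Hence (i) and (ii) are necessary.

Suppose that the plant is minimal of index $k$. For $i\in\Z/k\Z$, let $V_i$ be
spanned by the columns of the matrices $A^jB$ with $j\equiv i$. These spaces
span $\R^n$, and $CV_i=0$ unless $i=-1$. If $\sum_ix_i=0$ with $x_i\in V_i$,
it follows that $CA^lx_i=0$ for all $i$ and $l$. Hence the sum of the $V_i$ is
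direct. We have $A_KV_i\subset V_{i+1}$ for all $K$, and some $A_K$ is
invertible, so every $V_i$ has dimension $n/k$.

Assume that (iii) fails. If $k\nmid T$, then $\Phi$ shifts the grading and has
trace zero. If $k\mid T$, then $\Phi$ preserves $k\geq2$ complementary
subspaces of odd dimension, so it has at least two real eigenvalues, counted
with multiplicity. A polynomial whose roots have nonzero sum and include at
most one real root is therefore never attained.

Conversely, assume (i)--(iii). By Lemma \ref{lemma:reduction} we may take the
plant to be scalar. By (iii), the prescribed polynomial is a product of $k$
monic real polynomials of degree $n/k$. We assign one of them to each summand,
using Lemma \ref{lemma:pole} with $T_0=13(n/k)^2$. The period is
$kT_0\leq13n^2$.
\end{proof}

\section{Proof of Lemma \ref{lemma:null}}\label{section:null}

We lower the rank of the product by one in each block of $2n$ steps. The
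difficulty is that, for a degenerate plant, the outputs of the surviving
states may vanish for long stretches of time, and during these stretches the
gains have no effect. We avoid this by keeping the surviving subspace in
general position. The argument has the following steps.
\begin{enumerate}
\item We recall when a determinant $\det(I-\mathbf K\Gamma)$, with
$\mathbf K$ a diagonal matrix of variables, is irreducible.
\item We linearize the product over one block. Its determinant takes this
form, with $\Gamma$ a Toeplitz matrix.
\item Irreducibility shows that the singular blocks form a single family, in
which both the kernel and the image are generic.
\item We conclude by induction on the dimension of the surviving subspace.
\end{enumerate}

\subsection{Irreducible Determinants}

From now on $\mathbf K=\operatorname{diag}(K_0,\ldots,K_{L-1})$. The
\emph{graph} of an $L\times L$ matrix $\Gamma$ has an edge $t\to s$ whenever
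$\Gamma_{ts}\neq0$. The following lemma is a form of a theorem of Frobenius;
see \cite{schneider}. Strong connectivity plays a similar part in the theory
of decentralized control of Corfmat and Morse \cite{corfmat}.

\begin{lemma}\label{lemma:irreducible}
Let $\Gamma$ be a matrix of order $L\geq2$ over a field, and suppose that its
graph is strongly connected. Then $f=\det(I-\mathbf K\Gamma)$ is an
irreducible polynomial that involves every variable $K_t$.
\end{lemma}

\begin{proof}
The polynomial $f$ has degree at most one in each variable. If the claim
fails, there is therefore a partition of the indices into nonempty sets $S$
and $S'$, and a factorization $f=f_1f_2$, such that $f_1$ depends only on the
variables in $S$ and $f_2$ only on those in $S'$. We allow $f_2=1$. Comparing
coefficients, we get for every set $J$ of indices the identity of principal
minors
\begin{equation}\label{minors}
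 \det\Gamma[J]=\det\Gamma[J\cap S]\,\det\Gamma[J\cap S'].
\end{equation}

Call a directed cycle \emph{mixed} if it meets both $S$ and $S'$. Mixed cycles
exist by strong connectivity. Take a shortest one, with vertex set $J$. Label
it $1\to2\to\cdots\to q\to1$ in such a way that $q$ and $1$ lie in different
parts. The difference of the two sides of \eqref{minors} is a sum over the
permutations of $J$ that have a mixed cycle. By minimality, only cycles
through all of $J$ contribute.

An edge $i\to j$ with $j>i+1$ would close the shorter mixed cycle
$j\to\cdots\to q\to1\to\cdots\to i\to j$. So the only edges within $J$ that
increase the label are the edges $i\to i+1$. A cycle through all of $J$ has to
pass from $1$ to $q$, so it contains all these edges and is the given cycle.
The difference of the two sides of \eqref{minors} is thus a single nonzero
term, a contradiction.
\end{proof}

\begin{lemma}\label{lemma:connected}
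Let $D\subset[-q,q']$ be a set of integers with greatest common divisor $1$
that contains a positive and a negative element. If $L\geq q+q'$, then the
graph on $\{0,\ldots,L-1\}$ with edges $t\to t+j$, $j\in D$, is strongly
connected.
\end{lemma}

\begin{proof}
The semigroup generated by $D$ is $\Z$, so the difference of two vertices is a
sum of elements of $D$. We have to order the summands so that the walk stays
in the interval. If a positive step from $t$ leaves the interval, then
$t\geq L-q'\geq q$, and every negative step is possible. So we can continue as
long as steps of both signs remain. After that the walk moves monotonically to
its endpoint.
\end{proof}

\subsection{Linearization of a Block}

Let $(A,b,c)$ be primitive. After adding a constant to all gains, we may
assume that $\alpha(0)=0$. Write $\alpha=z^\nu\alpha_1$ with
$\alpha_1(0)\neq0$, and put $r=n-\nu$. If $r=0$, then $A^n=0$ and we are done.
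Assume that $r\geq1$.

Let $R=\im A^\nu$, which has dimension $r$. Let $\Pi$ be the projection onto
$R$ along $\ker A^\nu$, and let $A_R$ be the restriction of $A$ to $R$, which
is invertible. Put $L=n+r$. A \emph{block} consists of $L$ free gains followed
by $\nu$ zero gains. It has length $2n$ and induces the map
\begin{equation*}
 M(\mathbf K)=A^\nu\Phi(K_0,\ldots,K_{L-1})\big|_R:R\to R .
\end{equation*}

Define $U:\R^L\to R$, $V:R\to\R^L$ and an $L\times L$ matrix $H$ by
\begin{equation*}
 Uu=-\sum_{s=0}^{L-1}u_sA_R^{-s-1}\Pi b,\qquad (Vx)_t=cA^tx,\qquad
 H_{ts}=\begin{cases}h_{t-s},&t>s,\\0,&t\leq s.\end{cases}
\end{equation*}
By minimality, $U$ is surjective and $V$ is injective. For an initial state
$x\in R$, the inputs and outputs satisfy $y=Vx+Hu$ and $u=\mathbf Ky$, and the
state at the end of the block is $A_R^{2n}(x-Uu)$. Hence
\begin{equation}\label{linearization}
 M(\mathbf K)=A_R^{2n}\widetilde M(\mathbf K),\qquad
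 \widetilde M(\mathbf K)=I-U(I-\mathbf KH)^{-1}\mathbf KV .
\end{equation}
Here $I-\mathbf KH$ is triangular with unit diagonal. Set
\begin{equation*}
 \Gamma=H+VU,\qquad f=\det(I-\mathbf K\Gamma).
\end{equation*}

\begin{lemma}\label{lemma:gamma}
The graph of $\Gamma$ is strongly connected.
\end{lemma}

\begin{proof}
Let $G(z)=\sum_{j\geq-\nu}g_jz^j$ be the Laurent expansion at the origin.
Splitting $A$ into its nilpotent and invertible parts gives
\begin{equation*}
 g_{-j}=cA^{j-1}(I-\Pi)b\quad(j\geq1),\qquad
 g_j=-cA_R^{-j-1}\Pi b\quad(j\geq0).
\end{equation*}
It follows that $\Gamma_{ts}=g_{s-t}$. Let
$D=\{j:-\nu\leq j\leq2r-1,\ g_j\neq0\}$. Then $-\nu\in D$, because
$\beta(0)\neq0$. The vectors $A_R^{-j-1}\Pi b$, $1\leq j\leq r$, span $R$, and
$c$ does not vanish on $R$. So $D$ also has a positive element.

Suppose that an integer $l>1$ divides all elements of $D$, and let
$\zeta=e^{2\pi i/l}$. Then $G(z)-G(\zeta z)=O(z^{2r})$ at the origin. On the
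other hand,
\begin{equation*}
 G(z)-G(\zeta z)=\frac{P(z)}{z^\nu\alpha_1(z)\alpha_1(\zeta z)},\qquad
 \deg P\leq n-1+r=\nu+2r-1 .
\end{equation*}
Hence $P=0$, which is impossible for a plant of index $1$. Since
$L=\nu+2r$, Lemma \ref{lemma:connected} applies.
\end{proof}

\subsection{Kernels and Images of Singular Blocks}

We now allow complex gains, and we use the same letter $R$ for the
complexification. For $u\in\C^L$ such that no coordinate of $\Gamma u$
vanishes, let
\begin{equation*}
 \psi(u)=\operatorname{diag}\bigl(u_t/(\Gamma u)_t\bigr)_{0\leq t<L}.
\end{equation*}
Thus $\psi(u)$ is the unique diagonal matrix $\mathbf K$ with
$u=\mathbf K\Gamma u$. It is real when $u$ is real.

\begin{lemma}\label{lemma:family}
There is a nonempty Zariski open set $\mathcal U\subset\C^L$, on which $\psi$
is defined, with the following properties.
\begin{enumerate}[(i)]
\item For $u\in\mathcal U$, the kernel of $M(\psi(u))$ is one-dimensional and
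is spanned by $Uu$.
\item A generic hyperplane of $R$ is the image of $M(\psi(u))$ for some
$u\in\mathcal U$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemmas \ref{lemma:irreducible} and \ref{lemma:gamma}, $f$ is irreducible
and none of its partial derivatives is identically zero. So $f$ does not
divide their product, and the set
\begin{equation*}
 Z=\{\mathbf K: f=0\text{ and }\partial f/\partial K_t\neq0
 \text{ for all }t\}
\end{equation*}
is nonempty. Let $\mathbf K\in Z$. Since
\begin{equation*}
 \partial f/\partial K_t=-\bigl(\Gamma\adj(I-\mathbf K\Gamma)\bigr)_{tt},
\end{equation*}
the matrix $I-\mathbf K\Gamma$ has a one-dimensional kernel. If $u$ spans this
kernel, then all columns of the adjugate are multiples of $u$. So no
coordinate of $\Gamma u$ vanishes, and $\mathbf K=\psi(u)$.

Let $\mathcal U$ consist of those $u$ for which $\psi(u)$ is defined and
belongs to $Z$. The equation $f(\psi(u))=0$ holds automatically, so
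$\mathcal U$ is Zariski open. We have just shown that $\psi(\mathcal U)=Z$.

By \eqref{linearization}, the map $u\mapsto Uu$ is an isomorphism from
$\ker(I-\mathbf K\Gamma)$ onto $\ker\widetilde M(\mathbf K)$. Its inverse is
$x\mapsto(I-\mathbf KH)^{-1}\mathbf KVx$. This proves (i).

We also have $f=\det(I-\mathbf K\Gamma^{\mathsf T})$, so the same reasoning
applies to $\Gamma^{\mathsf T}$, with the same set $Z$. It shows that for a
generic row vector $\eta$ there is $\mathbf K\in Z$ with
$\eta=\eta\Gamma\mathbf K$. This equation says that
$\eta VU\mathbf K(I-H\mathbf K)^{-1}=\eta$. Since
$\mathbf K(I-H\mathbf K)^{-1}=(I-\mathbf KH)^{-1}\mathbf K$, we obtain
\begin{equation*}
 \eta V\,\widetilde M(\mathbf K)=0 .
\end{equation*}
The map $\eta\mapsto\eta V$ is onto the dual of $R$, and
$\widetilde M(\mathbf K)$ has rank $r-1$. So a generic hyperplane is the image
of $\widetilde M(\mathbf K)$ for some $\mathbf K\in Z=\psi(\mathcal U)$.
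Multiplying by $A_R^{2n}$ gives (ii).
\end{proof}

\subsection{Proof of Lemma \ref{lemma:null}}

\begin{proof}[Proof of Lemma \ref{lemma:null}]
Let $\Gr_j$ be the complex Grassmannian of $j$-dimensional subspaces of $R$.
We construct nonempty Zariski open sets $\mathcal O_j\subset\Gr_j$,
$0\leq j\leq r$, such that every real $E\in\mathcal O_j$ is mapped to zero by
a product of $j$ blocks with real gains. Take $\mathcal O_0=\Gr_0$.

Suppose that $\mathcal O_{j-1}$ has been constructed. Since $U$ is surjective,
\begin{equation*}
 \mathcal I=\{(u,E)\in\C^L\times\Gr_j: Uu\in E\}
\end{equation*}
is a vector bundle over $\Gr_j$. If $(u,E)\in\mathcal I$ and $u\in\mathcal U$,
then $M(\psi(u))E$ has dimension $j-1$, by Lemma \ref{lemma:family}(i). Hence
\begin{equation*}
 \mathcal I^\circ=\{(u,E)\in\mathcal I: u\in\mathcal U,\
 M(\psi(u))E\in\mathcal O_{j-1}\}
\end{equation*}
is Zariski open in $\mathcal I$.

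This set is nonempty. Indeed, a generic hyperplane of $R$ contains some
$E'\in\mathcal O_{j-1}$. By Lemma \ref{lemma:family}(ii) we can choose such a
hyperplane that is the image of $M(\psi(u))$ for some $u\in\mathcal U$. If $E$
is the preimage of $E'$ under this map, then $(u,E)\in\mathcal I^\circ$.

Let $\mathcal O_j$ be the projection of $\mathcal I^\circ$ to $\Gr_j$. It is
nonempty and Zariski open. If $E\in\mathcal O_j$ is real, then the fibre of
$\mathcal I^\circ$ over $E$ is a nonempty Zariski open subset of the
complexification of a real vector space. It therefore contains a real $u$. The
block with the real gains $\psi(u)$ maps $E$ to a real member of
$\mathcal O_{j-1}$, which completes the induction.

The only point of $\Gr_r$ is $R$, so $R\in\mathcal O_r$. We first use $\nu$
zero gains to map $\R^n$ onto $R$, and then $r$ blocks. The number of steps is
$\nu+2nr\leq2n^2$.
\end{proof}

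\section{Proof of Lemma \ref{lemma:pole}}\label{section:pole}

Let $(A,b,c)$ be primitive. This time we shift the gains so that $A$ is
invertible. Put $e=A^{-1}b$. Then $ce\neq0$, because the determinant is
nonconstant. The only singular closed-loop matrix is
\begin{equation*}
 A_*=A+K_*bc,\qquad K_*=-1/(ce).
\end{equation*}
Its kernel is spanned by $e$. Also $b\notin\im A_*$, because $cA^{-1}A_*=0$.

Let $S=\{j:1\leq j\leq2n,\ h_j\neq0\}$. Then $\min S\leq n$ and $\gcd S=1$.
For the second assertion, let $\zeta\neq1$ be a root of unity. The function
$G(z)-G(\zeta z)$ is nonzero and has a denominator of degree $2n$. So
$h_j(1-\zeta^{-j})\neq0$ for some $j\leq2n$.

We use one large gain to create a large state, and then cancel that state
almost exactly. What remains is an arbitrary perturbation of rank one. This is
related to Wang's method of perturbing a degenerate compensator \cite{wang}.

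\subsection{Steering a Single State}

\begin{lemma}\label{lemma:steering}
Let $x,x'\in\R^n$ be nonzero and let $N=2n^2+2n$. There are real gains
$\mathbf k^0=(K_0,\ldots,K_{2N-1})$, all different from $K_*$, such that
$\Phi(\mathbf k^0)x=x'$ and the map $\mathbf k\mapsto\Phi(\mathbf k)x$ is a
submersion at $\mathbf k^0$.
\end{lemma}

\begin{proof}
Define $Y\subset\{0,\ldots,N-1\}$ recursively: $t\in Y$ if $cA^tx\neq0$, or if
$h_{t-s}\neq0$ for some $s\in Y$ with $s<t$. By observability, $Y$ has an
element smaller than $n$. By Schur's bound \cite{brauer}, every integer that
is at least $(\min S-1)(\max S-1)$ is a nonnegative integer combination of
elements of $S$. Hence $Y$ contains the last $n$ times $N-n,\ldots,N-1$.

Start at $x$, with free inputs $u_t$ for $t\in Y$ and with $u_t=0$ otherwise.
For $t\in Y$, the output $y_t$ is a nonzero affine function of the earlier
inputs. For generic inputs we may therefore put $K_t=u_t/y_t\neq K_*$ when
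$t\in Y$, and $K_t=0$ otherwise. By controllability, $x_N$ is a surjective
affine function of the inputs. So a generic real state is reached from $x$ by
$N$ invertible steps, with $y_t\neq0$ at the last $n$ of them.

The derivatives of $x_N$ with respect to the last $n$ gains are
\begin{equation*}
 y_t\,A_{K_{N-1}}\cdots A_{K_{t+1}}b,\qquad N-n\leq t<N .
\end{equation*}
They are related to the basis $b,Ab,\ldots,A^{n-1}b$ by an invertible
triangular matrix, so they span $\R^n$.

Next we reverse time. For $K\neq K_*$,
\begin{equation*}
 A_K^{-1}=A^{-1}-\frac{K}{1+Kce}\,A^{-1}b\,cA^{-1}.
\end{equation*}
These are exactly the invertible closed-loop matrices of the minimal plant
$(A^{-1},A^{-1}b,cA^{-1})$. Its transfer function is $G(0)-G(1/z)$ and its
determinant is nonconstant, so it is primitive. Applying the first part of the
proof to this plant, we find that $x'$ is reached from a generic real state by
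$N$ invertible steps. Choose an intermediate state that is generic in both
senses. The last $N$ steps are invertible, so they preserve the submersion
property.
\end{proof}

\subsection{An Irreducible Characteristic Polynomial}

\begin{lemma}\label{lemma:charpoly}
Let $Q$ be an invertible $n\times n$ matrix and let $L\geq2n^2+n$. Then
\begin{equation*}
 F(\lambda,\mathbf K)=\det\bigl(\lambda-\Phi(K_0,\ldots,K_{L-1})Q\bigr)
\end{equation*}
is irreducible in $\C[\lambda,K_0,\ldots,K_{L-1}]$.
\end{lemma}

\begin{proof}
Define $H$ as in Section \ref{section:null}, and let
\begin{equation*}
 U'u=\sum_{s=0}^{L-1}u_sA^{L-1-s}b,\qquad (V'x)_t=cA^tQx .
\end{equation*}
As in \eqref{linearization}, we have
$\Phi Q=A^LQ+U'(I-\mathbf KH)^{-1}\mathbf KV'$. The identity
$\det(I-XY)=\det(I-YX)$ then gives
\begin{gather*}
 F=\det(\lambda-A^LQ)\,\det\bigl(I-\mathbf K\Gamma(\lambda)\bigr),\\
 \Gamma(\lambda)=H+V'(\lambda-A^LQ)^{-1}U' .
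\end{gather*}
We have $\Gamma(\infty)=H$, and $\Gamma(0)_{ts}=-cA^{t-s-1}b$ for $s\geq t$.
So the graph of $\Gamma(\lambda)$, regarded as a matrix over $\C(\lambda)$,
contains the edges $t\to t-j$ for $j\in S$. It also contains the edges
$t\to t+j$ whenever $j\geq1$ and $cA^{-j-1}b\neq0$, and by minimality this
happens for some $j\leq n$. Since $L\geq3n$, the graph is strongly connected
by Lemma \ref{lemma:connected}. By Lemma \ref{lemma:irreducible}, $F$ is
irreducible over $\C(\lambda)$.

By Gauss's lemma, it remains to exclude a factor $\lambda-\lambda_0$. Such a
$\lambda_0$ would be an eigenvalue of $\Phi Q$ for all gains. Lemma
\ref{lemma:null} provides gains with $\Phi=0$, so $\lambda_0=0$. But $A^LQ$ is
invertible.
\end{proof}

\subsection{Proof of Lemma \ref{lemma:pole}}

\begin{proof}[Proof of Lemma \ref{lemma:pole}]
Put $L=T-2N-2\geq2n^2+n$. Apply Lemma \ref{lemma:steering} with $x=b$ and
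$x'=e$. The map
\begin{equation*}
 (\mathbf k,K)\longmapsto A_K\Phi(\mathbf k)b
\end{equation*}
vanishes at $(\mathbf k^0,K_*)$. The image of its derivative there contains
$\im A_*$ and the vector $(ce)b$, so it is all of $\R^n$. Hence, for $w$ near
$0$, there are gains $(\mathbf k(w),K(w))$ depending smoothly on $w$, equal to
$(\mathbf k^0,K_*)$ at $w=0$, such that $A_{K(w)}\Phi(\mathbf k(w))b=w$. Let
\begin{equation*}
 Q(w)=A_{K(w)}\Phi(\mathbf k(w))A .
\end{equation*}
For $v\in\R^n$ and small $\varepsilon>0$, the $2N+2$ gains
$\varepsilon^{-1}$, $\mathbf k(\varepsilon v)$, $K(\varepsilon v)$ produce the
matrix
\begin{equation}\label{rank-one}
 A_{K(\varepsilon v)}\Phi(\mathbf k(\varepsilon v))
 (A+\varepsilon^{-1}bc)=Q(\varepsilon v)+vc .
\end{equation}

The matrix $Q_0=Q(0)$ has image $\im A_*$, and its kernel is spanned by $e$.
Since $b\notin\im A_*$ and $ce\neq0$, the matrix $Q_1=Q_0+bc$ is invertible.
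The matrix $Q_2=Q_0+2bc$ satisfies $\det Q_2=2\det Q_1$.

Let $\Psi$ be a product of $L$ further closed-loop matrices. As polynomials in
$\lambda$ and the $L$ gains, $\det(\lambda-\Psi Q_1)$ and
$\det(\lambda-\Psi Q_2)$ are distinct and are monic of degree $n$ in
$\lambda$. The first is irreducible by Lemma \ref{lemma:charpoly}. Their
resultant in $\lambda$ is therefore not identically zero. We fix real gains
for which $\Psi$ is invertible and $\Psi Q_1$, $\Psi Q_2$ have no common
eigenvalue.

An eigenvector of $\Psi Q_0$ annihilated by $c$ would be an eigenvector of
both $\Psi Q_1$ and $\Psi Q_2$, with the same eigenvalue. So the pair
$(c,\Psi Q_0)$ is observable. By the pole placement theorem for a single
output \cite{kailath},
\begin{equation*}
 \chi_0(v)=\det\bigl(\lambda-\Psi(Q_0+vc)\bigr)
\end{equation*}
defines an affine bijection from $\R^n$ onto the monic real polynomials of
degree $n$.

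Let $\chi$ be the prescribed polynomial, and let $\mathcal B$ be a closed ball
centered at $\chi_0^{-1}(\chi)$. As $\varepsilon\to0$, the continuous maps
\begin{equation*}
 \chi_\varepsilon(v)=\det\bigl(\lambda-\Psi(Q(\varepsilon v)+vc)\bigr)
\end{equation*}
converge to $\chi_0$ uniformly on $\mathcal B$. For small $\varepsilon$, the
map $v\mapsto v-\chi_0^{-1}(\chi_\varepsilon(v))+\chi_0^{-1}(\chi)$ therefore
sends $\mathcal B$ into itself. By Brouwer's fixed point theorem,
$\chi_\varepsilon(v)=\chi$ for some $v\in\mathcal B$. By \eqref{rank-one},
$\chi$ is then the characteristic polynomial of a product of $2N+2+L=T$
closed-loop matrices with real gains.
\end{proof}

\begin{remark}
Repeating the gains of Theorem \ref{thm:null} periodically gives a memoryless
deadbeat controller, so every minimal plant with nonconstant determinant can
be stabilized. We have not treated the stabilization of plants with constant
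determinant. For the worst-case nullification time, the factor of about two
between $(n-1)^2+1$ and $2n^2$ remains open.
\end{remark}

\end{document}
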